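\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\mdef}{\par\medskip\refstepcounter{para}\noindent({\bf\thepara}) }
\newtheoremstyle{numfirst}{7pt}{7pt}{\itshape}{}{}{.}{ }
 {\thmnumber{({\bf #2}) }\thmname{\textbf{#1}}\thmnote{ (#3)}}
\theoremstyle{numfirst}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{prop}[para]{Proposition}
\newtheorem{theorem}[para]{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cone}{\mathcal P}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}

\title{A short proof of the decomposition theorem\\
for the Brauer algebra over the complex field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The complex Brauer algebra $B_n(\delta)$ has a basis indexed by the pairings
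of $2n$ points \cite{Brauer}. It has explicit standard modules
$\Delta_n(\mu)$, which filter the projective modules and whose heads give
the simple modules $L_n(\lambda)$. The algebra is semisimple unless
$\delta\in\Z$ \cite{Wenzl}. For $\delta\in\Z$ its blocks, its Cartan matrix
and the dimensions of its simple modules are all determined by the numbers
\[
D_{\lambda\mu}=[\Delta_n(\mu):L_n(\lambda)].
\]
These were found by Martin \cite{Martin}: each is $0$ or $1$, and the $1$s in
a row are indexed by the vertices of a hypercube. Here we give a short proof
of this theorem, for all integers $\delta$ at once.

Martin's proof rests on the classification of blocks and the homomorphisms
between standard modules in \cite{CDM1,CDM2}, on the alcove geometry of
\cite{CDM3}, and on a study of the skew shapes that connect the partitions
in a block. The closest work to ours is the simpler proof by Cox and
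De~Visscher \cite{CD}, for $\delta\neq0$. It too starts from the
classification of blocks, and it uses the translation principle of
\cite{CDM3} and homomorphisms of Doran, Wales and Hanlon \cite{DWH}.
Ehrig and Stroppel \cite{ES} obtain a graded form of the theorem from
parabolic category $\mathcal O$.

We use no block theory, alcove geometry or translation equivalences.
Instead we show that three numerical properties determine $D$:
\begin{enumerate}
\item[(1)] it is unitriangular;
\item[(2)] certain operators $T_x$, which add or remove a box, send each row
to a sum of rows;
\item[(3)] the entries for partitions differing by two boxes obey a simple rule.
\end{enumerate}
The first is immediate, and the other two come from restriction and the
action of one element $Z_n\in B_n(\delta)$. We quote only standard facts
about symmetric groups, idempotents and the cellular structure of
$B_n(\delta)$. The classification of blocks follows at the end as a corollary.

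Several of the ingredients are known. The restriction rule, the action of
$Z_n$ (see also \cite{Nazarov}) and the two-box rule go back to \cite{DWH};
we include short proofs. The $T_x$ come from the usual splitting of
restriction by eigenvalues, for which see \cite{RS} in the Brauer setting.
The plan of adding a box to a known row, and then translating back to rule
out extra summands, is Martin's. Our contribution is to run that induction
on (1)--(3) alone. A single pairing rule for the hypercubes reduces its
combinatorics to a table of five lines.

Section~\ref{s:diag} fixes notation and Section~\ref{s:char} proves (1)--(3).
Section~\ref{s:data} describes the hypercubes, and Section~\ref{s:main}
proves the theorem.

In outline the result is this. Take the numbers $\lambda_i-i+1-\delta/2$,
set aside any two that sum to zero, and list the rest by increasing
magnitude. Reading along the list, join each positive number to the nearest
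earlier number that is still free, if there is one. Then $D_{\lambda\mu}=1$
exactly when $\mu$ is obtained by changing both signs in some of the joined
pairs.

\section{Brauer diagrams and standard modules}\label{s:diag}

\mdef Fix $\delta\in\Z$. An \emph{$(n,m)$-diagram} is a partition into pairs
of the top vertices $1,\dots,n$ and the bottom vertices $1',\dots,m'$. The
product of an $(n,m)$-diagram and an $(m,l)$-diagram is formed by stacking the
first on the second and replacing each closed loop by a factor $\delta$.
The $(n,n)$-diagrams are a $\C$-basis of $B_n=B_n(\delta)$. Adding the pair
$\{n+1,(n+1)'\}$ embeds $B_n$ in $B_{n+1}$.

The algebra $B_n$ is generated by the symmetric group $S_n$ and the diagrams
$U_{ij}$, with pairs $\{i,j\}$, $\{i',j'\}$ and $\{k,k'\}$ for $k\ne i,j$.
We write $u$ for the $(n,n-2)$-diagram with pairs $\{n-1,n\}$ and $\{k,k'\}$
for $k\le n-2$.

\mdef\label{p:sym} Let $\Lambda$ be the set of all partitions, and
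$\Lambda^n$ the set of partitions of $n,n-2,n-4,\dots$. The box $b$ in row $i$
and column $j$ has content $c(b)=j-i$. For $\mu\vdash l$ let $\Sp(\mu)$ be
the complex Specht module of the \emph{transpose} of $\mu$. With this
labelling the classical rules \cite[Ch.~I]{Macdonald} read as follows.
\begin{enumerate}
\item[(S1)] The restriction of $\Sp(\mu)$ to $S_{l-1}$ (its induction to
$S_{l+1}$) is the sum of the $\Sp(\tau)$ with $\tau$ obtained from $\mu$ by
removing (adding) a box.
\item[(S2)] The sum of all transpositions acts on $\Sp(\mu)$ by
$-\sum_{b\in\mu}c(b)$.
\item[(S3)] $\Ind_{S_l\times S_2}^{S_{l+2}}(\Sp(\mu)\boxtimes\mathrm{triv})$
is the sum of the $\Sp(\tau)$ with $\tau$ obtained from $\mu$ by adding two
boxes in different rows.
\end{enumerate}

\mdef Let $W(n,l)$ be the span of the $(n,l)$-diagrams, modulo those in which
two bottom vertices are paired. It is a $(B_n,\C S_l)$-bimodule. For
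$\mu\vdash l$ the \emph{standard module} is
\[
\Delta_n(\mu)=W(n,l)\otimes_{S_l}\Sp(\mu).
\]
(Because of the transpose, this is written $\Delta_n(\mu)'$ in \cite{Martin}.)
It is zero unless $\mu\in\Lambda^n$. Left multiplication by an
$(m,n)$-diagram is a linear map $\Delta_n(\mu)\to\Delta_m(\mu)$, compatible
with products. If $n=l$ then $\Delta_n(\mu)$ is the simple module $\Sp(\mu)$
with every $U_{ij}$ acting as zero. If $n\ge l+2$ then every
$(n,l)$-diagram pairs two top vertices, so
\begin{equation}\label{e:gen}
\Delta_n(\mu)=\C S_n\,u\,\Delta_{n-2}(\mu).
\end{equation}

\mdef\label{p:GL} Put $\Lambda^{n,\delta}=\Lambda^n$, except that $\emptyset$
is omitted when $\delta=0$ and $n>0$. Graham and Lehrer \cite[\S\S2--4]{GL}
show that $B_n$ is cellular with cell modules $\Delta_n(\mu)$, and deduce
the following.
\begin{enumerate}
\item[(i)] For $\lambda\in\Lambda^{n,\delta}$ the head $L_n(\lambda)$ of
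$\Delta_n(\lambda)$ is simple. Each simple module occurs once in this way.
\item[(ii)] The cell filtration of $B_n$ induces a filtration of the
projective cover $P_n(\lambda)$ of $L_n(\lambda)$ by standard modules, with
multiplicities
\[
(P_n(\lambda):\Delta_n(\mu))=[\Delta_n(\mu):L_n(\lambda)].
\]
\end{enumerate}

\section{Characters and decomposition numbers}\label{s:char}

\subsection{The rows of the decomposition matrix}

For $\lambda,\mu\in\Lambda$ define
$D_{\lambda\mu}=[\Delta_{|\lambda|}(\mu):L_{|\lambda|}(\lambda)]$.

\begin{lemma}\label{l:stable}
If $\lambda\in\Lambda^{n,\delta}$ then
$[\Delta_n(\mu):L_n(\lambda)]=D_{\lambda\mu}$ for all $\mu$.
\end{lemma}

\begin{proof}
Let $n>|\lambda|$; we reduce $n$ by $2$. The diagram $u$ has a left inverse
$\bar u$. For $n\ge3$ take the $(n-2,n)$-diagram with pairs
$\{(n-2)',(n-1)'\}$, $\{n-2,n'\}$ and $\{k,k'\}$ for $k<n-2$. For $n=2$ we
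have $\lambda=\emptyset$, so $\delta\ne0$, and we take $\delta^{-1}$ times
the $(0,2)$-diagram. Then $e=u\bar u$ is idempotent, $b\mapsto ub\bar u$
identifies $B_{n-2}$ with $eB_ne$, and $u$ identifies $\Delta_{n-2}(\mu)$
with $e\Delta_n(\mu)$.

The exact functor $M\mapsto eM$ sends the simple modules that it does not
kill to pairwise non-isomorphic simple modules \cite[\S6.2]{Green}. By
\eqref{e:gen}, $e\Delta_n(\lambda)$ generates $\Delta_n(\lambda)$, so
$eL_n(\lambda)\neq0$. Thus $eL_n(\lambda)$ is the simple quotient
$L_{n-2}(\lambda)$ of $\Delta_{n-2}(\lambda)$, and
$[\Delta_n(\mu):L_n(\lambda)]=[\Delta_{n-2}(\mu):L_{n-2}(\lambda)]$.
\end{proof}

\mdef\label{p:cone} Give the free abelian group $\Z\Lambda$ the form
$\langle\,,\rangle$ for which $\Lambda$ is orthonormal. A \emph{term} of
$f\in\Z\Lambda$ is a partition with non-zero coefficient in $f$. Write row
$\lambda$ of $D$ as $p(\lambda)=\sum_\mu D_{\lambda\mu}\,\mu$. Directly from
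the definition of $D$,
\begin{equation}\label{e:tri}
p(\lambda)=\lambda+(\text{a sum of partitions of size at most }|\lambda|-2).
\end{equation}
So the $p(\lambda)$ form a basis of $\Z\Lambda$. Let $\cone$ be the set of
their combinations with non-negative integer coefficients. By \eqref{e:tri},
\begin{equation}\label{e:peel}
\text{if $f\in\cone$ and $\mu$ is a term of $f$ of maximal size, then }
f-p(\mu)\in\cone .
\end{equation}

\mdef\label{p:X} Encode a partition $\lambda$ by its set of \emph{entries}
\[
X(\lambda)=\{\lambda_i-i+1-\delta/2 : i\ge1\}\subset\Z+\delta/2 .
\]
Exchanging an entry $x$ for a non-entry $y\in\Z+\delta/2$ gives another
partition, of size $|\lambda|+y-x$. We write this move as $x\to y$.
Adding a box is a move $x\to x+1$, and the new box has content $x+\delta/2$.
This move therefore raises
\[
\kappa(\lambda)=\sum_{b\in\lambda}\bigl(2c(b)+1-\delta\bigr)
\]
by $2x+1$. Likewise the move $-x\to-x-1$, which removes a box, raises $\kappa$
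by $2x+1$.

For $x\in\Z+\delta/2$ define an operator $T_x$ on $\Z\Lambda$ by letting
$T_x\mu$ be the sum of the results of those of the two moves
\[
x\to x+1,\qquad -x\to-x-1
\]
that are possible in $X(\mu)$. Its adjoint is $T_x^*=T_{-x-1}$. The
self-adjoint operator $T=\sum_xT_x$ adds or removes a box in all possible
ways, and $T_x$ is the part of $T$ that raises $\kappa$ by $2x+1$.

\subsection{Restriction and the two-box rule}

\begin{lemma}\label{l:res}
In the Grothendieck group of $B_n$ we have
\[
[\Res\Delta_{n+1}(\mu)]=\sum_\tau\langle T\mu,\tau\rangle\,[\Delta_n(\tau)].
\]
\end{lemma}

\begin{proof}
Let $\mu\vdash l$. There is an exact sequence of $(B_n,\C S_l)$-bimodules
\[
0\to W(n,l-1)\otimes_{S_{l-1}}\C S_l\to W(n+1,l)\to W(n,l+1)\to0,
\]
with first term zero if $l=0$. The first map adds the pair $\{n+1,l'\}$ and
then applies the permutation. It is an isomorphism onto the span of the
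diagrams in which $n+1$ is paired with a bottom vertex. The second map moves
the vertex $n+1$ to the bottom, as $(l+1)'$. It kills those diagrams, and
sends the others bijectively to the diagram basis of $W(n,l+1)$. Now apply
the exact functor $-\otimes_{S_l}\Sp(\mu)$ and use (S1).
\end{proof}

\begin{lemma}\label{l:Z}
The element $Z_n=n(1-\delta)+2\sum_{i<j}\bigl(U_{ij}-(i\,j)\bigr)$ acts on
$\Delta_n(\mu)$ as the scalar $\kappa(\mu)$. Hence every term of
$p(\lambda)$ has the same value of $\kappa$ as $\lambda$.
\end{lemma}

\begin{proof}
For $n=|\mu|$ the action is given by (S2). Comparing diagrams, we have
\[
U_{i,n}u=(i\;\,n{-}1)u,\qquad U_{i,n-1}u=(i\;\,n)u\qquad(i\le n-2),
\]
and $\bigl(U_{n-1,n}-(n{-}1\;\,n)\bigr)u=(\delta-1)u$. Hence
$Z_nu=uZ_{n-2}$. As $Z_n$ commutes with $S_n$, the first claim follows from
\eqref{e:gen} by induction on $n$. For the second, $Z_n$ acts on
$L_n(\lambda)$ by $\kappa(\lambda)$, and on every composition factor of
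$\Delta_n(\mu)$ by $\kappa(\mu)$.
\end{proof}

\begin{prop}[Positivity]\label{pr:pos}
We have $T_x\cone\subseteq\cone$ for every $x$.
\end{prop}

\begin{proof}
Let $\lambda\vdash n$. By Lemmas~\ref{l:res} and~\ref{l:stable},
\[
\langle Tp(\lambda),\mu\rangle=[\Res\Delta_{n+1}(\mu):L_n(\lambda)]
=\sum_{\nu\in\Lambda^{n+1,\delta}}[\Res L_{n+1}(\nu):L_n(\lambda)]\,D_{\nu\mu}.
\]
So $Tp(\lambda)$ is a sum of rows $p(\nu)$. By Lemma~\ref{l:Z},
$T_xp(\lambda)$ is the part of this sum with
$\kappa(\nu)=\kappa(\lambda)+2x+1$.
\end{proof}

\begin{prop}[Two-box rule]\label{pr:two}
Suppose that $\lambda$ is obtained from $\mu$ by adding two boxes, and that
$\kappa(\lambda)=\kappa(\mu)$. Then $D_{\lambda\mu}=1$ if the boxes lie in
different rows, and $D_{\lambda\mu}=0$ if they lie in the same row.
\end{prop}

\begin{proof}
Let $n=|\lambda|$. We have $\Delta_n(\mu)=\bigoplus_{i<j}V_{ij}$, where
$V_{ij}$ comes from the diagrams containing the pair $\{i,j\}$. As an
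$S_n$-module this is the induced module in (S3). So $D_{\lambda\mu}\le1$,
and $D_{\lambda\mu}=0$ if the boxes lie in the same row.

Otherwise $\Delta_n(\mu)$ has an $S_n$-submodule $M\cong\Sp(\lambda)$. On $M$
the element $Z_n$ acts by $\kappa(\mu)$, while $Z_n-2\sum U_{ij}$ acts by
$\kappa(\lambda)$, by (S2). Hence $\sum U_{ij}$ kills $M$. But
$U_{ij}M\subseteq V_{ij}$ and the sum of the $V_{ij}$ is direct, so each
$U_{ij}$ kills $M$. Thus $M$ is a $B_n$-submodule isomorphic to $L_n(\lambda)$.
\end{proof}

From here on the argument is combinatorial. All that we use about $D$ is
\eqref{e:tri} and Propositions~\ref{pr:pos} and~\ref{pr:two}.

\section{Decomposition data}\label{s:data}

\mdef\label{p:rule} An entry $x\in X(\lambda)$ is a \emph{single} if $x=0$ or
$-x\notin X(\lambda)$. List the singles as $y_1,y_2,\dots$ in order of
increasing magnitude; only finitely many are positive. Read the list from the
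left and apply the following rule.
\begin{quote}
On reaching a positive single, join it to the nearest earlier single that is
not yet joined, if there is one.
\end{quote}
The pairs so formed are the \emph{arcs} of $\lambda$. We name an arc by the
magnitudes of its ends. Note that \emph{the sign of $y_1$ has no effect on
the arcs}, since nothing precedes $y_1$.

For a set $A$ of arcs, let $\lambda^A$ be the partition obtained by negating
the singles at both ends of each arc in $A$ (with $-0=0$). These partitions
are distinct, and are the vertices of the \emph{hypercube} of $\lambda$. Put
\[
h(\lambda)=\sum_A\lambda^A .
\]

\mdef Example. For $\delta=0$ and $\lambda=554333$ the entries are
\[
5,\,4,\,2,\,0,\,-1,\,-2,\,-6,\,-7,\dots
\]
The singles are $0,-1,4,5,-6,\dots$, and the arcs are $\{1,4\}$ and
$\{0,5\}$. Thus
\[
h(554333)=554333+533321+43222+2221.
\]

\mdef\label{p:compare} We check that this is the hypercube
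$h_\delta(\lambda)$ of \cite{Martin}, which is defined as follows. Form the
binary word with $k$-th letter $1$ if $y_k>0$ and $0$ otherwise, and reset
its first letter so that the number of $1$s is even. Match $0$s with later
$1$s as if they were opening and closing brackets. Then join the unmatched
$1$s in consecutive pairs from the left. The vertices are the words obtained
by changing both letters in any set of these pairs. A word stands for the
partition having that word in the \emph{class} of $\lambda$, that is, among
the partitions obtained from $\lambda$ by negating an even number of singles
(one of which may be $0$).

Apply the rule of (\ref{p:rule}) to this word, treating $1$ as positive.
At every stage the free letters read so far are a run of $0$s, possibly
preceded by one $1$. So a new $1$ is joined to the nearest free $0$ if there
is one, which is bracket matching. The other $1$s alternately wait and are
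joined to the waiting $1$. As the first letter is irrelevant, Martin's pairs
are our arcs. Finally, $\lambda^A$ lies in the class of $\lambda$, and its
word differs from that of $\lambda$ exactly at the ends of the arcs in $A$.
This is clear for all letters but the first, and follows for the first by
parity. Hence the vertices of $h_\delta(\lambda)$ are the terms of $h(\lambda)$.

\section{The Decomposition Theorem}\label{s:main}

\begin{theorem}[Martin]\label{t:main}
For all $\delta\in\Z$ and $\lambda\in\Lambda$ we have $p(\lambda)=h(\lambda)$.
Hence, for all $n$, $\lambda\in\Lambda^{n,\delta}$ and $\mu\in\Lambda^n$,
\[
(P_n(\lambda):\Delta_n(\mu))=[\Delta_n(\mu):L_n(\lambda)]=
\begin{cases}1&\text{if $\mu$ is a vertex of }h_\delta(\lambda),\\
0&\text{otherwise,}\end{cases}
\]
and the Cartan matrix of $B_n(\delta)$ is given by
\[
[P_n(\lambda):L_n(\nu)]=\sum_\mu D_{\lambda\mu}D_{\nu\mu}
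=\langle h(\lambda),h(\nu)\rangle .
\]
\end{theorem}

\noindent\emph{Proof.} The second sentence follows from the first by
(\ref{p:GL}), Lemma~\ref{l:stable} and (\ref{p:compare}). We prove the first
by induction on $|\lambda|$. The empty partition has no positive single, so
$h(\emptyset)=\emptyset=p(\emptyset)$.

Let $\lambda\ne\emptyset$. Suppose that $\nu$ is obtained from $\lambda$ by
removing a box, and let $F$ be the operator $T_x$ for which $\lambda$ is a
term of $F\nu$. By induction $h(\nu)=p(\nu)$, so $Fh(\nu)\in\cone$ by
positivity. By \eqref{e:tri}, $\lambda$ occurs once in $Fh(\nu)$, and all
other terms have size at most $|\lambda|-2$. So \eqref{e:peel} gives
\begin{equation}\label{e:R}
Fh(\nu)=p(\lambda)+R,\qquad R\in\cone .
\end{equation}

Suppose first that $\lambda$ has no positive single, and take any such $\nu$.
All terms of $h(\nu)$ have the same multiset of magnitudes of entries, and
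$F$ replaces one magnitude $|x|$ by $|x+1|$. By \eqref{e:R}, every term of
$p(\lambda)$ therefore has the same magnitudes as $\lambda$, and so arises
from $\lambda$ by negating finitely many non-zero singles. These are
negative, so each negation increases the size. Now \eqref{e:tri} forces
$p(\lambda)=\lambda=h(\lambda)$.

\subsection{The choice of box}

\mdef\label{p:table} Suppose from now on that $\lambda$ has a positive single.
Let $q$ be the least one, and put $r=q-1$ and $I=\{\pm q,\pm r\}$. We shall use
the mutually adjoint operators
\[
T_r:\quad r\to q,\ \ -r\to-q;\qquad\qquad T_{-q}:\quad q\to r,\ \ -q\to-r .
\]
They change entries only inside $I$, so we display a partition by its
entries in $I$. Since $q$ is a single and $r$ is not a positive single, there
are five possibilities for $\lambda$. In each we choose $\nu$ as shown.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|l}
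 & &\lambda&\nu&F&\text{action of $F$ on the terms of $h(\nu)$}\\ \hline
\text{(a)}&q=\frac12&\{q\}&\{-q\}&T_r&\{\mp q\}\mapsto\{\pm q\}\\
\text{(b)}&r>0&\{q\}&\{r\}&T_r&\{\pm r\}\mapsto\{\pm q\}\\
\text{(c)}&r>0&\{q,r,-r\}&\{q,r,-q\}&T_{-q}&\{q,\pm r,-q\}\mapsto\{\pm q,r,-r\}\\
\text{(d)}&r\ge0&\{q,-r\}&\{q,-q\}&T_{-q}&\{q,-q\}\mapsto\{q,-r\}+\{r,-q\}\\
\text{(e)}&r=0&\{1\}&\{0\}&T_0&\{0\}\mapsto\{1\}+\{-1\}
\end{array}
\]
In the last column $\pm$ means a choice of one sign, the same along the line.
That column covers all terms of $h(\nu)$, because they differ from $\nu$ only
in the signs of singles. In cases (a)--(c) we have $F\nu=\lambda$, and we put
$m=1$. In cases (d) and (e) we write $F\nu=\lambda+\lambda^-$, and put $m=2$.

Each set on the right of the last column admits just one of the two moves of
$F^*$, and this move returns it to the set on the left. Thus:
\begin{equation}\label{e:back}
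\parbox{0.8\textwidth}{for each term $\mu$ of $h(\nu)$, $F\mu$ is a sum of
$m$ partitions, and $F^*$ sends each of them to $\mu$.}
\end{equation}

\begin{lemma}\label{l:cube}
In cases {\rm(a)--(d)} we have $Fh(\nu)=h(\lambda)$. In case {\rm(e)} we have
$Fh(\nu)=h(\lambda)+h(\lambda^-)$.
\end{lemma}

\begin{proof}
Let $A$ be a set of arcs of $\nu$. We compute $F(\nu^A)$; the lemma follows
on summing over $A$.

In (a), $F$ negates the first single. In (b) and (c) it replaces the single
$\pm r$ by a single $\pm q$ with the same sign and the same place in the list.
In all three cases the arcs of $\nu$ and $\lambda$ occupy the same places, and
$F(\nu^A)=\lambda^A$.

In (d), the list of singles of $\lambda$ is that of $\nu$ with the consecutive
pair $-r,q$ inserted. The rule passes over $-r$, joins $q$ to it, and then
continues as for $\nu$. So $\lambda$ has the arcs of $\nu$ and one more arc
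$\alpha=\{r,q\}$, and $F(\nu^A)=\lambda^A+\lambda^{A\cup\{\alpha\}}$.

In (e), the lists for $\nu$, $\lambda$ and $\lambda^-$ differ only in the
first single, which is $0$, $1$ and $-1$ respectively. Their arcs occupy the
same places, and $F(\nu^A)=\lambda^A+(\lambda^-)^A$.
\end{proof}

\subsection{The inductive step}

\begin{lemma}\label{l:rows}
In cases {\rm(a)--(d)} we have $Fh(\nu)=p(\lambda)$. In case {\rm(e)} we have
$Fh(\nu)=p(\lambda)+p(\lambda^-)$.
\end{lemma}

\begin{proof}
Let $Q$ be the proposed value and put $R'=Fh(\nu)-Q$. We first show that
\begin{equation}\label{e:Rprime}
R'\in\cone\qquad\text{and}\qquad\langle R',F\nu\rangle=0 .
\end{equation}
By \eqref{e:back}, a term $\tau$ of $F\nu$ occurs in $Fh(\nu)$ with
coefficient $\langle h(\nu),F^*\tau\rangle=1$. In (a)--(c), then,
\eqref{e:Rprime} follows from \eqref{e:R}.

In (d) and (e), $\lambda^-$ is $\lambda$ with two boxes removed. Also
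$\kappa(\lambda^-)=\kappa(\lambda)$, since both are terms of $F\nu$. So the
two-box rule applies. In (d) two different entries are lowered, by
$-r\to-q$ and $q\to r$, so the boxes lie in different rows. Hence $p(\lambda)$
contains both terms of $F\nu$, and \eqref{e:Rprime} again follows from
\eqref{e:R}. In (e) one entry is lowered twice, $1\to0\to-1$, so the boxes
lie in one row and $\lambda^-$ is not a term of $p(\lambda)$. It is therefore
a term of $R$, and it has the maximal possible size $|\lambda|-2$. By
\eqref{e:peel}, $R'=R-p(\lambda^-)\in\cone$, and neither $\lambda$ nor
$\lambda^-$ is a term of $R'$. This proves \eqref{e:Rprime}.

Now apply $F^*$. By \eqref{e:back} and the inductive hypothesis,
\[
F^*Q+F^*R'=F^*Fh(\nu)=m\,p(\nu).
\]
Both summands on the left lie in $\cone$, by positivity. The rows of $D$ are
linearly independent, so $F^*R'=k\,p(\nu)$ for some $k$, and
\[
k=\langle F^*R',\nu\rangle=\langle R',F\nu\rangle=0 .
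\]
But $R'$ has non-negative coefficients and its terms are terms of $Fh(\nu)$.
By \eqref{e:back}, $F^*$ sends each of them to a partition. Hence $R'=0$.
\end{proof}

Compare Lemmas~\ref{l:cube} and~\ref{l:rows}. In cases (a)--(d) they give
$p(\lambda)=h(\lambda)$ at once. In case (e) they give the same, because
$p(\lambda^-)=h(\lambda^-)$ by induction. This completes the proof of
Theorem~\ref{t:main}. \qed

\bigskip\noindent{\bf Concluding remark.}
The description of the blocks in \cite{CDM1,CDM2} can now be read off. Every
term of $h(\lambda)$ lies in the class of $\lambda$, in the sense of
(\ref{p:compare}). Negating the ends of an arc lowers the size, since the end
of larger magnitude is positive. So $\lambda$ is connected through non-zero
entries of $D$ to a member of its class with no arcs. There is only one such
member: its singles $y_2,y_3,\dots$ are all negative, and the sign of $y_1$,
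if $y_1\ne0$, is then fixed by parity. The classes are therefore exactly the
blocks of the matrix $D$.

\begin{thebibliography}{99}

\bibitem{Brauer} R.~Brauer, \emph{On algebras which are connected with the
semisimple continuous groups}, Ann. of Math. 38 (1937), 857--872.

\bibitem{CD} A.~Cox and M.~De~Visscher, \emph{Diagrammatic Kazhdan--Lusztig
theory for the (walled) Brauer algebra}, J. Algebra 340 (2011), 151--181.

\bibitem{CDM1} A.~Cox, M.~De~Visscher and P.~Martin, \emph{The blocks of the
Brauer algebra in characteristic zero}, Represent. Theory 13 (2009), 272--308.

\bibitem{CDM2} A.~Cox, M.~De~Visscher and P.~Martin, \emph{A geometric
characterisation of the blocks of the Brauer algebra}, J. London Math. Soc.
80 (2009), 471--494.

\bibitem{CDM3} A.~Cox, M.~De~Visscher and P.~Martin, \emph{Alcove geometry
and a translation principle for the Brauer algebra}, arXiv:0807.3892.

\bibitem{DWH} W.~F.~Doran, D.~B.~Wales and P.~J.~Hanlon, \emph{On the
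semisimplicity of the Brauer centralizer algebras}, J. Algebra 211 (1999),
647--685.

\bibitem{ES} M.~Ehrig and C.~Stroppel, \emph{Koszul gradings on Brauer
algebras}, arXiv:1504.03924.

\bibitem{GL} J.~J.~Graham and G.~I.~Lehrer, \emph{Cellular algebras},
Invent. Math. 123 (1996), 1--34.

\bibitem{Green} J.~A.~Green, \emph{Polynomial representations of $GL_n$},
Lecture Notes in Mathematics 830, Springer, 1980.

\bibitem{Macdonald} I.~G.~Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Martin} P.~P.~Martin, \emph{The decomposition matrices of the Brauer
algebra over the complex field}, Trans. Amer. Math. Soc. 367 (2015),
1797--1825; arXiv:0908.1500.

\bibitem{Nazarov} M.~Nazarov, \emph{Young's orthogonal form for Brauer's
centralizer algebra}, J. Algebra 182 (1996), 664--693.

\bibitem{RS} H.~Rui and L.~Song, \emph{Representations of Brauer category and
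categorification}, arXiv:2307.10238.

\bibitem{Wenzl} H.~Wenzl, \emph{On the structure of Brauer's centralizer
algebras}, Ann. of Math. 128 (1988), 173--193.

\end{thebibliography}

\end{document}
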